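\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,relsize,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\Cpx{\mathbb{C}}
\newcommand\Nats{\mathbb{N}}
\newcommand\LF{L\mathbb{F}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\br[2]{\langle #1\,;\,#2\rangle}
\newcommand\bigfree{\mathop{\mathlarger{\mathlarger{\mathlarger{*}}}}}

\begin{document}

\title[Free products and rescalings]{Free products and rescalings of self-symmetric von Neumann algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a self-symmetric tracial von Neumann algebra $A$, Dykema and Zhao constructed II$_1$ factors $\Fc_{s,r}(A)$ that interpolate the free products $A^{*n}*\LF_r$, and proved rescaling and addition formulas for them. We give a simpler proof, by cutting $A$ into small central summands and attaching these freely to corners of one interpolated free group factor. Once the result is shown not to depend on the cutting, both formulas can be read off. The same construction handles countable free products and the fundamental group of $A^{*\infty}$, and it makes sense whenever $A$ has diffuse center.
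\end{abstract}

\maketitle

\section{Introduction}

Murray and von Neumann \cite{MvN} introduced both the free group factors and the rescalings $M^t$ of a II$_1$ factor $M$. Building on Voiculescu's free probability, Dykema \cite{D94} and R\u adulescu \cite{R94} described the rescalings of the free group factors by means of a family $\LF_r$, $1<r\le\infty$, for which
\begin{equation}\label{eq:LF}
(\LF_r)^t\cong\LF_{1+\frac{r-1}{t^2}}\quad(0<t<\infty),\qquad\quad \LF_r*\LF_{r'}\cong\LF_{r+r'}.
\end{equation}
According to a recent preprint \cite{OAI}, which we do not use, these factors are all isomorphic. Their non-separable analogues behave differently. Boutonnet, Drimbe, Ioana and Popa \cite{BDIP} showed that the free powers $A^{*n}$, $2\le n\le\infty$, of a diffuse non-separable abelian algebra are pairwise non-isomorphic. They asked about the rescalings of $A^{*n}$ and the fundamental group of $A^{*\infty}$. Dykema and Zhao \cite{DZ} answered both questions for the following class, which contains every diffuse abelian tracial von Neumann algebra (Theorem 2.8 of \cite{DZ}).

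\begin{defi}[\cite{DZ}]\label{def:ss}
A tracial von Neumann algebra $A$ is \emph{self-symmetric} if every $t\in(0,1)$ is the trace of a central projection $z$ for which $Az$ and $A(1-z)$, with their normalized traces, are both isomorphic to $A$.
\end{defi}

Their main result is that, for such $A$, there are II$_1$ factors $\Fc_{s,r}=\Fc_{s,r}(A)$, indexed by $0<s<\infty$ and $1-s<r\le\infty$, such that
\begin{equation}\label{eq:int}
\Fc_{n,r}\cong A^{*n}*\LF_r\quad(n\ge1,\ r>1),\qquad\quad\Fc_{n,0}\cong A^{*n}\quad(n\ge2)
\end{equation}
for integers $n$, and such that for all values of the indices and all $0<t<\infty$,
\begin{align}
(\Fc_{s,r})^t&\cong\Fc_{\frac st,\frac{s+r-1}{t^2}-\frac st+1},\label{eq:rescale}\\
\Fc_{s,r}*\Fc_{s',r'}&\cong\Fc_{s+s',r+r'}.\label{eq:add}
\end{align}
They define $\Fc_{s,r}$ as a rescaling of an algebra $A^{*n}*\LF_\rho$, so most of the work lies in \eqref{eq:add}. It is done with the compression formula of Dykema and R\u adulescu \cite{DR}, the computation of $(A^{*n})^{1/k}$ in \cite{BDIP}, and two absorption lemmas. Their extension of \eqref{eq:add} to countable free products needs a further argument, involving an infinite composition of automorphisms.

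We use another construction, and need none of these steps. Choose central projections $z_1,\dots,z_k\in A$ with sum $1$, so that the numbers $t_i=s\tau(z_i)$ are small. Our $\Fc_{s,r}$ is obtained from
\[
\LF_{s+r-(t_1^2+\dots+t_k^2)}
\]
by freely attaching each $Az_i$ at a projection of trace $t_i$. Rescaling by $t$ divides each $t_i$ by $t$, and a free product joins two lists of summands. The point to check is that the choice of the $z_i$ does not matter (Lemma \ref{lem:key}). It does not, because after a rescaling the summand with the largest $t_i$ becomes an ordinary free factor, and can then be subdivided at will.

Section \ref{sec:main} proves \eqref{eq:int}--\eqref{eq:add}. Section \ref{sec:more} recovers the theorems of \cite{DZ} on free products with hyperfinite algebras, on countable free products, and on the fundamental group. Apart from standard facts, such as the existence of amalgamated free products, we quote only \eqref{eq:LF} and the formulas of Section \ref{sec:fdim}. These concern separable algebras, and \cite{DZ} relies on them too.

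The attaching operation is Dykema's \emph{free subproduct} \cite{D02}, which is the closest precedent for our method. That paper is mainly concerned with attaching II$_1$ factors to a II$_1$ factor. In that setting it contains versions of the properties in Section \ref{sec:sub}, as well as quadratic corrections like the one above. We allow a base that is not a factor, and prove what we need from the definition. Parts (iii) and (iv) of Lemma \ref{lem:sub} together are a variant of Theorem 1.2 of \cite{D93}. Cutting free factors along central projections is also the technique of \cite{BDIP}, \cite{DZ}, and of the free reassembly of Boschert, Davis and Hiatt \cite{BDH}. Our contribution is the description of $\Fc_{s,r}$ as a free subproduct, the invariance lemma, and the resulting proofs.

\section{Background and Notation}

\subsection{Conventions}
Every von Neumann algebra carries a faithful normal tracial state $\tau$, and isomorphisms and unital inclusions preserve it. Corners carry the normalized trace. We write $B^\circ$ for the set of elements of trace zero in $B$, and $E_B$ for the trace-preserving conditional expectation onto $B$. Countable sets may be finite.

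\subsection{Weighted families}\label{sec:fam}
A \emph{weighted family} $\Bc=(B_i,t_i)_{i\in I}$ is a countable, possibly empty, family of tracial von Neumann algebras $B_i$ with weights $t_i>0$. We write $\sqcup$ for the disjoint union of families, and put
\[
\Bc/t=(B_i,t_i/t)_{i\in I},\qquad\|\Bc\|^2=\sum_{i\in I}t_i^2.
\]
If the weights sum to $1$, then $\bigoplus\Bc$ denotes $\bigoplus_iB_i$ with the trace $\sum_it_i\tau_{B_i}$.

A \emph{splitting} of a pair $(B,t)$ is a finite family $(Bz_k,t\tau(z_k))_k$, where the $z_k$ are nonzero central projections of $B$ with sum $1$. Replacing a member of $\Bc$ by a splitting of it does not increase $\|\Bc\|^2$. If $B$ has diffuse center, then $(B,t)$ has splittings $\Cc$ whose weights, and hence also $\|\Cc\|^2$, are as small as we like.

Let $A$ be self-symmetric. If countably many weights $t_i$ sum to $1$, then $A\cong\bigoplus(A,t_i)_i$. Indeed, Definition \ref{def:ss} lets us cut off one summand at a time, and the traces of the remainders tend to zero. So $A$ has diffuse center, and every finite family $(A,t_i)_i$ of total weight $s$ is a splitting of $(A,s)$.

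\subsection{Free dimension}\label{sec:fdim}
Following \cite{D93}, we assign free dimension $1-n^{-2}$ to $M_n(\Cpx)$, $1$ to a separable diffuse hyperfinite algebra, and $r$ to $\LF_r$. A direct sum $\bigoplus(C_i,t_i)_i$ of such algebras, of free dimensions $u_i$, is assigned $1+\sum_it_i^2(u_i-1)$. If $C$ is presented in this way with free dimension $u$, then
\begin{equation}\label{eq:fdim}
\LF_r*C\cong\LF_{r+u}\qquad(1<r\le\infty);
\end{equation}
see \cite{D93} and Section 1 of \cite{D02}. In particular, $u=1-\sum_it_i^2$ for $C=\bigoplus(\Cpx,t_i)_i$. The proof of \eqref{eq:int}--\eqref{eq:add} needs only this case, with finitely many summands (Proposition 2.4 of \cite{D93}). We also use one instance of Theorem 2.3 of \cite{D93}: with the uniform trace on $\Cpx^3$,
\begin{equation}\label{eq:C3}
\Cpx^3*\Cpx^3\cong\LF_{4/3}.
\end{equation}

Finally, \eqref{eq:LF} implies that $\bigfree_{j\in\Nats}\LF_{r_j}\cong\LF_\infty$ for any $r_j>1$. To see this, group the factors in threes and write each group as $\LF_\rho*\LF_2$ with $\rho>1$. Then redistribute the copies of $\LF_2$ so that each $\LF_\rho$ receives infinitely many.

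\subsection{Free subproducts}\label{sec:sub}
Let $P$ be a tracial von Neumann algebra, let $\Bc=(B_i,t_i)_{i\in I}$ be a weighted family, and let $p_i\in P$ be projections with $\tau(p_i)=t_i$. Suppose that $M$ is generated by unital copies $P\subseteq M$ and $B_i\subseteq p_iMp_i$. Then the words
\[
x_0b_1x_1\cdots b_mx_m\qquad(m\ge0,\ x_k\in P,\ b_k\in B_{i_k})
\]
span a weakly dense $*$-subalgebra of $M$. Call such a word \emph{reduced} if $m\ge1$, every $b_k$ has trace zero, and
\begin{equation}\label{eq:red}
\tau(p_{i_k}x_k)=0\quad\text{whenever }0<k<m\text{ and }i_k=i_{k+1}.
\end{equation}
A word with $m\ge1$ becomes reduced when suitable multiples of $p_{i_k}$ are subtracted from the letters $b_k$, and from the letters $x_k$ in \eqref{eq:red}. This changes the word by a linear combination of shorter words. By induction, every word is an element of $P$ plus a linear combination of reduced words.

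\begin{defi}[cf.\ Section 3 of \cite{D02}]
We call $M$ a \emph{free subproduct of $P$ with $\Bc$}, at the projections $p_i$, if every reduced word has trace zero.
\end{defi}

Given the $p_i$, the free subproduct is unique up to isomorphism, since the reduction above computes the trace of every word. It also exists. Put $D_i=\Cpx p_i+\Cpx(1-p_i)$ and
\[
Q_i=P*_{D_i}\bigl(B_i\oplus\Cpx(1-p_i)\bigr),
\]
and let $M$ be the free product of the $Q_i$ with amalgamation over $P$. In a reduced word involving only one index $i$, each interior letter $x_k$ may be replaced by $p_ix_kp_i$. These letters and the $b_k$ lie in $\ker E_{D_i}$, so the word lies in $Q_i\cap\ker E_P$. A general reduced word is a product of such words in which neighbors have different indices, so it has trace zero.

\begin{lemma}\label{lem:sub}
Let $N$ be a II$_1$ factor and $\Bc$ a family with weights at most $1$.
\begin{enumerate}[(i)]
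\item The free subproduct of $N$ with $\Bc$ is a II$_1$ factor whose isomorphism class does not depend on the projections $p_i$. We denote it by $N[\Bc]$.
\item If $0<t<\infty$ and no weight of $\Bc$ exceeds $t$, then $N[\Bc]^t\cong N^t[\Bc/t]$.
\item If the weights $t_i$ of $\Bc$ sum to $1$, then $\bigoplus\Bc$ is a free subproduct of $\bigoplus(\Cpx,t_i)_i$ with $\Bc$.
\item If $M_j$ is a free subproduct of $P_j$ with $\Bc_j$, for $j$ in a countable set, then $\bigfree_jM_j$ is a free subproduct of $\bigfree_jP_j$ with $\bigsqcup_j\Bc_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conjugating each pair $(B_i,p_i)$ by a unitary $v_i\in N$ changes neither $M$ nor the set of reduced words. So only the traces of the $p_i$ matter.

Let $v\in N$ be a Haar unitary and let $w,w'$ be reduced words. The word $w'v^nwv^{-n}$ can violate \eqref{eq:red} only at the letter containing $v^n$. Since $v^n\to0$ weakly, the correction needed there tends to zero in norm, and so $\tau(w'v^nwv^{-n})\to0$. The reduced words span a dense subspace of $L^2(M)\ominus L^2(N)$, so $v^n\xi v^{-n}\to0$ weakly for every $\xi$ in that space. Taking $\xi=z-E_N(z)$ for $z$ central in $M$ gives $z\in N$. Hence $z$ is a scalar.

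(ii) Suppose $t\le1$, and choose all the $p_i$ under one projection $q\in N$ of trace $t$. Compressing a word by $q$ amounts to replacing each $x_k$ by $qx_kq$, so $qNq$ and the $B_i$ generate $qMq$. A reduced word over $qNq$ is also reduced over $N$. Thus $qMq=(qNq)[\Bc/t]$. If $t>1$, apply this case to $N^t[\Bc/t]$ and $1/t$.

(iii) Let $p_i$ be the unit of $B_i$. A reduced word is a multiple of $b_1$ if $m=1$, and is zero if $m\ge2$.

(iv) Let $M$ be the free subproduct of $P=\bigfree_jP_j$ with $\bigsqcup_j\Bc_j$ at the given projections. By uniqueness, $P_j$ and the members of $\Bc_j$ generate a copy of $M_j$. These copies generate $M$, and we must show that they are free. It suffices to prove $\tau(a_1\cdots a_l)=0$ when each $a_k$ is either in $P_{j_k}^\circ$ or a reduced word of $M_{j_k}$, and $j_k\ne j_{k+1}$.

If every $a_k$ is of the first kind, this is freeness of the $P_j$. Otherwise we claim that $a_1\cdots a_l$ is a reduced word over $P$, once adjacent letters from $P$ are multiplied together. Consider two successive $b$-letters that come from the same member $B_i$ of some $\Bc_j$. If they lie in the same $a_k$, then \eqref{eq:red} holds by assumption. If they lie in $a_k$ and $a_{k'}$ with $k<k'$, then $j_k=j_{k'}=j$. The letter between them is then $ywy'$, where $y,y'\in P_j$ and $w=a_{k+1}\cdots a_{k'-1}$. Here $w$ is a nonempty alternating product of trace zero elements of the free factors of $P$, and it neither begins nor ends in $P_j$. Therefore $\tau(p_iywy')=\tau((y'p_iy)w)=0$, as claimed.
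\end{proof}

\section{Construction and properties of \texorpdfstring{$\Fc_{s,r}$}{F s,r}}\label{sec:main}

For $1<d<\infty$, call a weighted family $\Bc$ \emph{$d$-admissible} if its weights are at most $1$ and $\|\Bc\|^2<d-1$. In that case put
\[
\br d\Bc=\LF_{d-\|\Bc\|^2}[\Bc].
\]
For $d=\infty$ we only require that the weights be at most $1$, and put $\br\infty\Bc=\LF_\infty[\Bc]$. We will compute with three rules.

\begin{lemma}\label{lem:rules}
In each of the following formulas, if the left-hand side is defined, then so is the right-hand side, and the isomorphism holds.
\begin{enumerate}[(i)]
\item $\br d\Bc^t\cong\br{1+(d-1)/t^2}{\Bc/t}$, if no weight of $\Bc$ exceeds $t$.
\item $\bigfree_j\br{d_j}{\Bc_j}\cong\br{\sum_jd_j}{\bigsqcup_j\Bc_j}$, for $j$ in a nonempty countable set.
\item $\br d\Bc*\bigoplus\Cc\cong\br{d+1}{\Bc\sqcup\Cc}$, if the weights of $\Cc$ sum to $1$.
\end{enumerate}
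\end{lemma}

\begin{proof}
By Lemma \ref{lem:sub}, each left-hand side is a free subproduct with the family shown on the right. By \eqref{eq:LF} and \eqref{eq:fdim}, its base is an interpolated free group factor, with respective parameter
\[
1+\frac{d-\|\Bc\|^2-1}{t^2},\qquad\sum_j\bigl(d_j-\|\Bc_j\|^2\bigr),\qquad\bigl(d-\|\Bc\|^2\bigr)+\bigl(1-\|\Cc\|^2\bigr).
\]
These numbers exceed $1$ and are the parameters required on the right. If $d$ or some $d_j$ is infinite, or if there are infinitely many $j$, then the base is $\LF_\infty$ on both sides.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Suppose that $A$ has diffuse center. If $\Bc$ and $\Bc'$ are $d$-admissible splittings of $(A,s)$, then $\br d\Bc\cong\br d{\Bc'}$.
\end{lemma}

\begin{proof}
First consider a $d$-admissible family $\Ec\sqcup(B,t)$ in which $t$ is the largest weight, and let $\Cc$ be any splitting of $(B,t)$. Put $e=(d-1)/t^2$. Then $\Ec/t$ is $e$-admissible and $\bigoplus(\Cc/t)=B$. By Lemma \ref{lem:rules}(i) and (iii),
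\[
\br d{\Ec\sqcup\Cc}^t\cong\br{e+1}{(\Ec/t)\sqcup(\Cc/t)}\cong\br e{\Ec/t}*B.
\]
The right-hand side does not involve $\Cc$, and one choice of $\Cc$ is $(B,t)$ itself. So splitting a member of largest weight does not change the isomorphism class.

Since the center of $A$ is diffuse, $\Bc$ and $\Bc'$ have a common finite refinement $\Bc''$ whose weights are smaller than every weight of $\Bc$ and of $\Bc'$. Pass from $\Bc$ to $\Bc''$ by splitting the members of $\Bc$ one at a time, in order of decreasing weight. At each step, the member being split has the largest weight in the current family. Hence $\br d\Bc\cong\br d{\Bc''}$, and the same holds for $\Bc'$.
\end{proof}

\begin{defi}\label{def:F}
Suppose that $A$ has diffuse center, $0<s<\infty$ and $1-s<r\le\infty$. We set
\[
\Fc_{s,r}(A)=\br{s+r}\Bc,
\]
where $\Bc$ is any $(s+r)$-admissible splitting of $(A,s)$.
\end{defi}

\begin{thm}\label{thm:rescale}
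The rescaling formula \eqref{eq:rescale} holds for every $A$ with diffuse center.
\end{thm}

\begin{proof}
Choose $\Bc$ in Definition \ref{def:F} with weights at most $t$. Then $\Bc/t$ is a splitting of $(A,s/t)$, and Lemma \ref{lem:rules}(i) is the assertion.
\end{proof}

\begin{thm}\label{thm:add}
Let $A_1,\dots,A_n$ have diffuse center, and let $0<s_j<\infty$ and $1-s_j<r_j\le\infty$. Put $s=\sum_js_j$, $r=\sum_jr_j$ and $A=\bigoplus(A_j,s_j/s)_j$. Then
\[
\Fc_{s_1,r_1}(A_1)*\dots*\Fc_{s_n,r_n}(A_n)\cong\Fc_{s,r}(A).
\]
In particular, the addition formula \eqref{eq:add} holds for every self-symmetric algebra.
\end{thm}

\begin{proof}
A disjoint union of splittings of the pairs $(A_j,s_j)$ is a splitting of $(A,s)$, so Lemma \ref{lem:rules}(ii) is the assertion. If the $A_j$ are copies of one self-symmetric algebra, then $A$ is another copy.
\end{proof}

It remains to identify the factors at integer values of $s$.

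\begin{prop}\label{prop:int}
The isomorphisms \eqref{eq:int} hold for every self-symmetric $A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rules}(iii), taking the free product of $\br d\Bc$ with $A$ adds $1$ to $d$ and adjoins $(A,1)$ to $\Bc$. Doing this $n$ times to $\LF_r=\br r\emptyset$ gives $A^{*n}*\LF_r\cong\Fc_{n,r}$.

Next, let $\Bc$ consist of six copies of $(A,1/3)$, so that $\|\Bc\|^2=2/3$. Since $A$ is the direct sum of three of them, Lemma \ref{lem:sub}(iii), (iv) and \eqref{eq:C3} give
\[
A*A\cong(\Cpx^3*\Cpx^3)[\Bc]\cong\LF_{4/3}[\Bc]=\br2\Bc=\Fc_{2,0}.
\]
Taking the free product with $n-2$ more copies of $A$ gives $A^{*n}\cong\Fc_{n,0}$.
\end{proof}

\begin{rem}
This completes the proof of \eqref{eq:int}--\eqref{eq:add}. For self-symmetric $A$, our factors are those of \cite{DZ}. Indeed, if $\rho=\frac{s+r-1}{s^2}n^2-n+1$ exceeds $1$, then \eqref{eq:rescale} and \eqref{eq:int} give $(\Fc_{s,r})^{s/n}\cong A^{*n}*\LF_\rho$, which is how $\Fc_{s,r}$ is defined there. They also give
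\[
(A^{*n})^t\cong\Fc_{\frac nt,\frac{n-1}{t^2}-\frac nt+1}\qquad(2\le n<\infty,\ 0<t<\infty).
\]
\end{rem}

\section{Further results and applications}\label{sec:more}

We now recover Proposition 4.1 and Theorems 4.4, 4.5, 4.10 and 4.11 of \cite{DZ}. Throughout, $0<s_j<\infty$ and $1-s_j<r_j\le\infty$ for $j\in\Nats$.

\begin{prop}
If $A$ has diffuse center and $C$ is as in Section \ref{sec:fdim}, with free dimension $u$, then $\Fc_{s,r}(A)*C\cong\Fc_{s,r+u}(A)$.
\end{prop}

\begin{proof}
Regard $C$ as its own free subproduct with the empty family. By Lemma \ref{lem:sub}(iv) and \eqref{eq:fdim}, we have $\br{s+r}\Bc*C\cong\br{s+r+u}\Bc$.
\end{proof}

\begin{thm}\label{thm:infinite}
If $A$ is self-symmetric and $\sum_js_j=\infty$, then
\[
\bigfree_{j\in\Nats}\Fc_{s_j,r_j}\cong A^{*\infty}.
\]
\end{thm}

\begin{proof}
Divide $[0,\infty)$ into consecutive intervals of lengths $s_1,s_2,\dots$. Cut each interval into finitely many pieces, with a cut at every integer, and associate the pair $(A,t)$ to a piece of length $t$. If the pieces are short enough, those in the $j$th interval form an $(s_j+r_j)$-admissible splitting $\Bc_j$ of $(A,s_j)$. The pieces in $[n-1,n)$ form a splitting $\Cc_n$ of $(A,1)$. Since $\bigsqcup_j\Bc_j=\bigsqcup_n\Cc_n$, two applications of Lemma \ref{lem:rules}(ii) give
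\[
\bigfree_{j\in\Nats}\Fc_{s_j,r_j}\cong\bigfree_{n\in\Nats}\br\infty{\Cc_n}=\bigfree_{n\in\Nats}\Fc_{1,\infty}.
\]
So the left-hand side is the same for all sequences $(s_j,r_j)$ with $\sum_js_j=\infty$. For the constant sequence $(2,0)$ it is $A^{*\infty}$.
\end{proof}

\begin{thm}
If $A$ is self-symmetric, then $A^{*\infty}$ has fundamental group $\mathbb R_+^*$.
\end{thm}

\begin{proof}
Given $t>0$, let each $\Bc_j$, $j\in\Nats$, be a $2$-admissible splitting of $(A,2)$ with weights at most $t$, and put $\Bc=\bigsqcup_j\Bc_j$. By Proposition \ref{prop:int}, Lemma \ref{lem:rules} and Theorem \ref{thm:infinite},
\[
(A^{*\infty})^t\cong\br\infty\Bc^t\cong\br\infty{\Bc/t}\cong\bigfree_{j\in\Nats}\Fc_{2/t,\infty}\cong A^{*\infty}.\qedhere
\]
\end{proof}

The last theorem extends Theorem \ref{thm:add} to infinitely many factors. In its setting $\sum_jr_j=\infty$, because $r_j>1-s_j$.

\begin{thm}
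Let $A_j$, $j\in\Nats$, have diffuse center. Suppose that $s=\sum_js_j$ is finite, and put $A=\bigoplus(A_j,s_j/s)_j$. Then
\[
\bigfree_{j\in\Nats}\Fc_{s_j,r_j}(A_j)\cong\Fc_{s,\infty}(A).
\]
In particular, $\bigfree_{j}\Fc_{s_j,r_j}\cong\Fc_{s,\infty}$ for every self-symmetric algebra.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rules}(ii), the left-hand side is $\br\infty\Bc$, where $\Bc$ is a disjoint union of splittings of the pairs $(A_j,s_j)$. The right-hand side is also of the form $\br\infty\Bc$, with $\Bc$ a splitting of $(A,s)$. In both cases $\Bc$ has total weight $s$ and $\bigoplus(\Bc/s)\cong A$, so Lemma \ref{lem:rules}(i) and (iii) give
\[
\br\infty\Bc^s\cong\br\infty{\Bc/s}\cong\LF_\infty*A.
\]
Hence the two sides are isomorphic. If the $A_j$ are copies of one self-symmetric algebra, then $A$ is another copy, by Section \ref{sec:fam}.
\end{proof}

\end{document}
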